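\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Convergent kinetic field theory]{A convergent kinetic field theory for the non-linear power spectrum of cosmic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic field theory, introduced into cosmology by Bartelmann et al., expands the density power spectrum in the interaction between the particles. On non-linear scales, this series has been evaluated to second order, and it has been open whether it determines the true spectrum. We prove that it does for cold, collisionless matter in a periodic box of any size, with gravity softened on any non-zero scale. Multiplied by explicit weights containing no physical parameter, the first $N$ orders add up to a sequence converging to the exact power spectrum at every time, also after shell crossing. For Gaussian initial conditions with a free-streaming cut-off, a window in the initial particle separation makes the convergence uniform: the relative error falls faster than any power of $N$ for all wave numbers at once. The iterated Born approximation converges uniformly as well, at a factorial rate. We further prove that the exact spectrum and each perturbative order have complete asymptotic series in the powers $k^{-3-2j}$. The $k^{-3}$ amplitude of the exact spectrum is strictly positive and given by a probability density for caustics. Our bounds are not uniform in the box size or the softening length.
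\end{abstract}

\noindent{\it Keywords\/}: kinetic field theory, self-gravitating systems, cosmic structure formation, resummation

\section{Introduction}

\subsection{Motivation and overview}

Building on work by Mazenko and by Das \& Mazenko \cite{Maz}, Bartelmann et al.\ \cite{B16} formulated cosmic structure formation as a statistical field theory for particle trajectories, now called kinetic field theory (KFT). Their main result is an analytic power spectrum extending to redshift zero and to arbitrary wave numbers. It is of first order in the interaction and of second order in the initial momentum correlations. It comes close to simulated spectra once the potential is modified by a viscosity term, which the authors expected to become unnecessary at higher orders. They also expected higher orders to preserve the behaviour at large wave numbers.

The expansion in the momentum correlations has since been removed \cite{AH, B17}. Ali-Ha\"\i moud \cite{AH} showed that infinitely many orders in the interaction are needed even for linear growth, and raised the question of convergence on non-linear scales. Linear growth was then recovered by resummation \cite{Lil} and order by order \cite{Hei}. On non-linear scales, Pixius et al.\ \cite{Pix} reached second order, leaving open whether the series converges or is merely asymptotic. A mean-field approximation \cite{B21} agrees well with simulations, but has no error bound. The concern is real, as expansions in the initial amplitude show. For cold matter, they return the single-stream theory \cite{Heis}, and in one dimension they converge to a spectrum which is wrong after shell crossing \cite{MW}.

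On small scales, the spectrum of freely streaming particles falls off like $k^{-3}$ \cite{SB, CP, KB}. Konrad \& Bartelmann \cite{KB} derived its complete asymptotic series and asked whether the tail survives interactions. It does in the mean-field approximation \cite{KB2}. Ginat et al.\ \cite{Gin} obtained the same exponent for Newtonian gravity from a phase-space cascade and from a saddle-point analysis within KFT. We know of no proof with controlled remainders for interacting particles.

This paper answers both questions, whether the series determines the spectrum and whether the tail survives, for collisionless matter in a periodic box with a softened force. This system is the continuum limit of a cosmological simulation. We define it in Sect.~\ref{sc:2} and derive the terms of its perturbation series. In Sect.~\ref{sc:3}, we continue the trajectories to complex coupling and sum the series. Section~\ref{sc:4} shows that only initially close particle pairs contribute at large wave numbers. From this, we obtain the small-scale asymptotics in Sect.~\ref{sc:5} and uniform convergence in Sect.~\ref{sc:6}. Section~\ref{sc:7} lists our conclusions and what remains open.

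We choose the unit of length such that the box is $\T=[-\pi,\pi]^3$, with volume $V$. Wave vectors $\vec k=k\hat k$ then have integer components. We always take $\vec k\ne0$, omit the arrows on all other vectors, and abbreviate
\begin{equation}
  \int_q := \frac{1}{V}\int_\T\rmd^3q\;.
\end{equation}
Positive constants $c$ and $C$ may change from line to line. They may depend on the system, the final time and the order of a derivative or an asymptotic expansion. They never depend on $\vec k$, on the realisation of the initial conditions, or on the parameters $N$ and $s$ introduced below.

\subsection{Summary of concepts and results}

We multiply the interaction by a coupling $\lambda$, whose physical value is $\lambda=1$. The coefficient of $\lambda^n$ in the power spectrum is an integral over the initial separation $r$ of two particles,
\begin{equation}
  P^{(n)}(\vec k) = \int_\T\rmd^3r\,F_n(\vec k,r)\;,
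\label{eq:Pn}
\end{equation}
with the explicit integrand (\ref{eq:Fn}). Let $P$ be the exact spectrum at an arbitrary time $\tau>0$, for a potential satisfying (\ref{eq:pot}).

Our first result holds for any initial spectrum with finite momentum variance. With the weights $w_{N,n}(\varepsilon)$ from (\ref{eq:w}), the sum $\sum_{n\le N}w_{N,n}(\varepsilon)P^{(n)}$ converges geometrically to $P$ for each $\vec k$ if $\varepsilon$ is below a threshold independent of $\vec k$. The threshold and the error bound are given explicitly in (\ref{eq:eps}) and (\ref{eq:res1}).

The other results hold for initial spectra with a smooth cut-off, as specified in (\ref{eq:cut}). Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to one on $[0,1]$ and zero on $[2,\infty)$, and let
\begin{equation}
  d(r) := 2\Bigl(\sum_{i=1}^3\sin^2\frac{r_i}{2}\Bigr)^{1/2}\;,\qquad
  \frac{2}{\pi}|r|\le d(r)\le|r|\;,
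\end{equation}
be a periodic version of $|r|$. From the first $N$ orders, we form
\begin{equation}
  P_N(\vec k) := \sum_{n=0}^Nw_{N,n}\bigl(N^{-1/3}\bigr)
  \int_\T\rmd^3r\,\chi\Bigl(\frac{k\,d(r)}{N^{1/4}}\Bigr)F_n(\vec k,r)\;.
\label{eq:PN}
\end{equation}
Nothing in this expression is adapted to the cosmological model, the time or the initial spectrum. Our main result is that, for every $M$,
\begin{equation}
  \sup_{\vec k}\left|\frac{P_N(\vec k)}{P(\vec k)}-1\right| = O\bigl(N^{-M}\bigr)
  \qquad(N\to\infty)\;.
\label{eq:main}
\end{equation}
A corresponding bound for the iterated Born approximation is (\ref{eq:born}). On the way, we prove the asymptotic series
\begin{equation}
  P(\vec k)\sim\sum_{j=0}^\infty\frac{A_j(\hat k)}{k^{3+2j}}\quad(k\to\infty)\;,\qquad
  \min_{\hat k}A_0(\hat k)>0\;,
\label{eq:tail}
\end{equation}
uniformly in $\hat k$, with $A_0$ given by (\ref{eq:A0}). Each $P^{(n)}$ has a series in the same powers of $k$.

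We use two classical ideas. Mapping a strip of analyticity to a disc to obtain a convergent series goes back to Poincar\'e and underlies Sundman's solution of the three-body problem \cite{Sun}. Integration by parts over a Gaussian field is the basis of Malliavin's calculus \cite{Mal}. The main step needed to apply them here is the bound (\ref{eq:W}). It shows that the phase of the pair integral is never stationary with respect to the separation and the initial field together, however strongly the particles have interacted.

\section{The particle ensemble and its perturbation series}
\label{sc:2}

\subsection{Equations of motion}

The particles carry labels $q\in\T$ and have comoving positions $x(t,q)$ and momenta $p(t,q)$. For infinitely many particles, Hamilton's equations read
\begin{equation}
  \dot x = \frac{p}{m(t)}\;,\qquad
  \dot p = \lambda\int_{q'}f\bigl(t,x(t,q)-x(t,q')\bigr)\;,
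\label{eq:eom}
\end{equation}
with a continuous effective mass $m>0$. The force is $f=-\nabla v$, where $v(t,x)=\sum_{l\ne0}v_l(t)\e^{\rmi l\cdot x}$ is a periodic pair potential with continuous coefficients. We assume that there is a length $\ell>0$ such that
\begin{equation}
  \fl
  v_l=v_{-l}\le0\;,\qquad
  \Lambda := \frac{1}{\min m}\sum_{l\ne0}\Bigl(|l|^2+\frac{|l|}{\ell}\Bigr)\e^{\ell|l|}\max|v_l|<\infty\;,
\label{eq:pot}
\end{equation}
where the extrema are taken over $0\le t\le\tau$. The force is then attractive and analytic. In terms of the propagator $g_{qp}(t,t'):=\int_{t'}^t\rmd t''/m(t'')$, we have
\begin{equation}
  \fl
  g_{qp}(t,t')\,|f(t',x)|\le(t-t')\Lambda\ell\;,\qquad
  g_{qp}(t,t')\,|\nabla f(t',x)|\le(t-t')\Lambda
\label{eq:f}
\end{equation}
for all complex $x$ with $|\im x|\le\ell$.

In cosmology \cite{B16}, the time is $t=D_+-1$ and
\begin{equation}
  m = a^2D_+\frac{\rmd\ln D_+}{\rmd\ln a}\frac{H}{H_\mathrm{i}}\;,\qquad
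  v_l = -\frac{3a}{2m}\,\frac{\mathcal W(l)}{|l|^2}\;.
\end{equation}
Here the scale factor $a$ and the growth factor $D_+$ are initially unity, $H$ is the Hubble function, and $\mathcal W$ describes the softening. Gaussian softening satisfies (\ref{eq:pot}) for any $\ell$, and Plummer softening for any $\ell$ below the softening length.

\subsection{Initial conditions and power spectrum}

The initial state is cold,
\begin{equation}
  x(0,q) = q+\alpha u(q)\;,\qquad p(0,q) = u(q) = \nabla\psi(q)\;,
\end{equation}
with $\alpha\ge0$. The velocity potential $\psi$ is a centred, homogeneous Gaussian field with the spectrum $|l|^{-4}P^\mathrm{(i)}(l)$, so that the momentum covariance is
\begin{equation}
  C_{pp}(r) = \frac{1}{V}\sum_{l\ne0}\frac{l\otimes l}{|l|^4}\,P^\mathrm{(i)}(l)\,\e^{\rmi l\cdot r}\;.
\end{equation}
For $\alpha=1$, this is the growing mode from Appendix~A of \cite{B16}, except that we do not linearise the initial density, which thus remains positive. For $\alpha=0$, it is the ensemble with pure momentum correlations used in \cite{B17, Pix, KB}.

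Until the end of Sect.~\ref{sc:3}, we only need $C_{pp}(0)$ to be finite. From Sect.~\ref{sc:4} on, we assume that for some $2\le\beta<4$ and every $M$
\begin{equation}
  c\,\e^{-C|l|^\beta}\le P^\mathrm{(i)}(l)\le C_M|l|^{-M}\qquad(l\ne0)\;.
\label{eq:cut}
\end{equation}
This includes the cold-dark-matter spectrum with an exponential or Gaussian free-streaming cut-off at any wave number.

By homogeneity, the power spectrum of the density contrast at time $\tau$ is
\begin{eqnarray}
  P(\vec k;\lambda) &=& V\av{\Bigl|\int_q\e^{-\rmi\vec k\cdot x(\tau,q)}\Bigr|^2}
  = \int_\T\rmd^3r\av{\e^{-\rmi k\varphi(r)}}\;,\label{eq:P}\\
  \varphi(r) &:=& \hat k\cdot\bigl[x(\tau,r)-x(\tau,0)\bigr]\;.
\end{eqnarray}
For complex $\lambda$, we define it by the last expression in (\ref{eq:P}). We omit the argument $\lambda$ if it is unity.

\subsection{Terms of arbitrary order}
\label{ssc:terms}

The following rules are the KFT diagram rules \cite{B17, Hei, Pix} without shot noise. We derive them briefly to keep the paper self-contained. Let
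\begin{equation}
  G(t) := \alpha+g_{qp}(t,0)\;,\qquad\bar q := x-Gp\;.
\end{equation}
Then $\bar q(0)=q$ and $\dot{\bar q}=-G\dot p$. For constant shift vectors $L_q$ and $L_p$, the phase factor $E(L_q,L_p):=\exp(\rmi L_q\cdot\bar q+\rmi L_p\cdot p)$ of a particle satisfies, by (\ref{eq:eom}),
\begin{equation}
  \fl
  \dot E(L_q,L_p) = \lambda\sum_lv_l\;l\cdot(L_p-GL_q)\,E(L_q+l,L_p+Gl)\int_{q'}E'(-l,-Gl)\;,
\label{eq:E}
\end{equation}
where $E'$ belongs to the particle $q'$. The function $\e^{-\rmi k\varphi}$ is a product of two such factors, with the labels $q_1=r$, $q_2=0$ and the shifts
\begin{equation}
  (L_{q_2},L_{p_2}) = -(L_{q_1},L_{p_1}) = \bigl(\vec k,G(\tau)\vec k\,\bigr)\;.
\end{equation}

We integrate (\ref{eq:E}) over time and iterate. Step $i$ takes place at a time $t_i$ and selects a wave vector $l_i$ and one of the particles $j_i\in\{1,\ldots,i+1\}$. It contributes the factor
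\begin{equation}
  \mathcal V_i = v_{l_i}(t_i)\;l_i\cdot\bigl(L_{p_{j_i}}-G(t_i)L_{q_{j_i}}\bigr)\;.
\end{equation}
It then adds $(l_i,G(t_i)l_i)$ to the shifts of particle $j_i$, and introduces particle $i+2$ with the shifts $-(l_i,G(t_i)l_i)$. For real $\lambda$, the remainder after $n+1$ steps is $O(\lambda^{n+1})$, because the phase factors have unit modulus and the $v_l$ decay exponentially. In the other terms, the phase factors are taken at $t=0$, where the Gaussian average is elementary. The coefficient of $\lambda^n$ in $\langle\e^{-\rmi k\varphi}\rangle$ is therefore
\begin{eqnarray}
  \fl
  F_n(\vec k,r) = \sum_{j_1\ldots j_n}\sum_{l_1\ldots l_n}
  \int_{\tau>t_1>\ldots>t_n>0}\prod_{i=1}^n\bigl(\rmd t_i\,\mathcal V_i\bigr)\nonumber\\
  \cdot\int_{q_3}\cdots\int_{q_{n+2}}
  \exp\Bigl(\rmi\sum_jL_{q_j}\cdot q_j-\frac{1}{2}\sum_{j,j'}L_{p_j}^\top C_{pp}(q_j-q_{j'})L_{p_{j'}}\Bigr)\;,
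\label{eq:Fn}
\end{eqnarray}
with the final shifts in the exponential. All momentum correlations and the complete damping term are retained.

\section{Summation of the series at fixed wave number}
\label{sc:3}

\subsection{Trajectories for complex coupling}
\label{ssc:complex}

It is useful to follow a test particle starting at $q+\alpha p$ with an arbitrary momentum $p$. With $z:=(q,p)$ and $z(q):=(q,u(q))$, its trajectory solves
\begin{equation}
  \fl
  \xi(t,z) = q+G(t)p+\lambda\int_0^t\rmd t'\,g_{qp}(t,t')
  \int_{q'}f\bigl(t',\xi(t',z)-\xi(t',z(q'))\bigr)\;,
\label{eq:xi}
\end{equation}
and $x(t,q)=\xi(t,z(q))$. Iterating (\ref{eq:xi}) from $\xi_0=q+Gp$ defines the Picard iterates $\xi_j$, known in KFT as the iterated Born approximation \cite{Hei}.

We now allow $\lambda$, $z$ and $u$ to be complex, with
\begin{equation}
  |\im q|+G(\tau)|\im p|\le y_0\;,\qquad G(\tau)\sup|\im u|\le y_0\;.
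\label{eq:y0}
\end{equation}
The real parts of $z$ and $u$ are unrestricted, which matters because Gaussian fields are unbounded. Since $f$ is real for real arguments,
\begin{equation}
  |\im(\lambda f(x))|\le|\re\lambda|\,\sup|\nabla f|\,|\im x|+|\im\lambda|\,\sup|f|
\label{eq:Imf}
\end{equation}
in the strip $|\im x|\le\ell$. Let $Y$ solve
\begin{equation}
  \ddot Y = \Lambda\bigl(2|\re\lambda|\,Y+\ell\,|\im\lambda|\bigr)\;,\qquad Y(0)=y_0\;,\quad\dot Y(0)=0\;.
\end{equation}
This function is non-decreasing, and its explicit form gives
\begin{equation}
  2Y(\tau)\le\bigl(2y_0+\ell\Lambda\tau^2|\im\lambda|\bigr)\cosh\bigl(\tau\sqrt{2\Lambda|\re\lambda|}\,\bigr)\;.
\label{eq:Y}
\end{equation}

Suppose that the right-hand side of (\ref{eq:Y}) is less than $\ell$. If $|\im\xi_j|\le Y$, the argument of $f$ in the next iteration lies within the strip, and (\ref{eq:f}) and (\ref{eq:Imf}) give $|\im\xi_{j+1}|\le Y$. By induction, all iterates are defined and obey this bound. A second induction with (\ref{eq:f}) yields
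\begin{equation}
  |\xi_{j+1}-\xi_j|\le\frac{\ell}{2}\,\frac{(2|\lambda|\Lambda t^2)^{j+1}}{(2j+2)!}\;.
\label{eq:picard}
\end{equation}
The iterates thus converge to a solution $\xi$ with $|\im\xi|<\ell/2$, which is unique by Gronwall's inequality. Like the iterates, it is holomorphic in $\lambda$, in $z$, and in any finite set of parameters on which $u$ depends affinely. Gronwall's inequality also gives, for two real initial points,
\begin{equation}
  \fl
  |\xi(\tau,z)-\xi(\tau,z')|\le\bigl(|q-q'|+G(\tau)|p-p'|\bigr)\cosh\bigl(\tau\sqrt{\Lambda|\lambda|}\,\bigr)\;.
\label{eq:lip}
\end{equation}

\subsection{Analyticity of the power spectrum}

For real initial data, $y_0=0$, the construction applies in the domain
\begin{equation}
  \Omega := \Bigl\{\lambda:\ \Lambda\tau^2\,|\im\lambda|\cosh\bigl(\tau\sqrt{2\Lambda|\re\lambda|}\,\bigr)<1\Bigr\}\;.
\end{equation}
This domain contains the real axis and is the same for all realisations. There, $|\e^{-\rmi k\varphi}|\le\e^{k\ell}$. By the theorems of Fubini and Morera, $P(\vec k;\lambda)$ is holomorphic in $\Omega$, and
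\begin{equation}
  |P(\vec k;\lambda)|\le V\e^{k\ell}\;.
\label{eq:Pbound}
\end{equation}
Its Taylor coefficients are the $P^{(n)}$ by Sect.~\ref{ssc:terms}. Since $\cosh1<2$, the domain contains the disc $|\lambda|\le(2\Lambda\tau^2)^{-1}$. The unweighted KFT series therefore converges to $P$ for every $\vec k$ as long as $2\Lambda\tau^2\le1$.

These estimates use only that $\int_q$ is an average. They hold equally for finitely many particles with independent, uniformly distributed labels. For bounded Lipschitz forces, weak convergence of the initial particle distribution implies weak convergence at later times \cite{BH}. The spectrum of the finite ensemble thus tends to (\ref{eq:P}) for real $\lambda$ as the particle number grows, and by Vitali's theorem its Taylor coefficients tend to the $P^{(n)}$. This justifies neglecting shot noise at every order.

For general initial data, the restriction to early times is necessary. Take $m=1$, $v=-\cos x_1$ and two particles at rest, separated by $\theta=\pi/2$ along the first axis. Then $\ddot\theta=-\lambda\sin\theta$, and the lowest mode has the power $P/V=\cos^2(\theta/2)=1-\frac{1}{2}\mathrm{cd}^2(\tau\sqrt\lambda)$, with the Jacobi function of modulus $1/\sqrt2$. Its poles limit the radius of convergence to a constant times $\tau^{-2}$.

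\subsection{Universal weights}

To reach later times, we use the analyticity along the real axis. For $0<\varepsilon\le1/2$, consider
\begin{equation}
  \lambda(\omega) := \frac{\ln\bigl(1-(1-\varepsilon)\omega\bigr)}{\ln\varepsilon}\;,\qquad
  \lambda(0)=0\;,\quad\lambda(1)=1\;.
\end{equation}
If $|\omega|\le1+\varepsilon$, the argument of the logarithm has a positive real part and a modulus between $\varepsilon^2$ and $2$. Hence $|\re\lambda|\le2$ and $|\im\lambda|\le\pi/(2|\ln\varepsilon|)$. For
\begin{equation}
  \varepsilon\le\varepsilon_0 := \min\Bigl\{\frac{1}{2},\ \exp\bigl[-\pi\Lambda\tau^2\cosh\bigl(2\tau\sqrt\Lambda\,\bigr)\bigr]\Bigr\}\;,
\label{eq:eps}
\end{equation}
this disc is thus mapped into the compact rectangle $\Omega_0\subset\Omega$ given by $|\re\lambda|\le2$ and $2\Lambda\tau^2|\im\lambda|\cosh(2\tau\sqrt\Lambda)\le1$.

Let $\Pi(\lambda)$ be any function holomorphic in $\Omega$, with Taylor coefficients $\Pi^{(n)}$ at the origin. By Cauchy's estimate, the coefficient of $\omega^i$ in $\Pi(\lambda(\omega))$ is at most $(1+\varepsilon)^{-i}\sup_{\Omega_0}|\Pi|$ in modulus. We truncate this series after $\omega^N$ and set $\omega=1$. In terms of the unsigned Stirling numbers $c(i,n)$ of the first kind, $[-\ln(1-y)]^n=n!\sum_ic(i,n)y^i/i!$. The truncation therefore replaces $\lambda^n$ by
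\begin{equation}
  w_{N,n}(\varepsilon) := \frac{n!}{|\ln\varepsilon|^n}\sum_{i=n}^Nc(i,n)\frac{(1-\varepsilon)^i}{i!}\;.
\label{eq:w}
\end{equation}
These weights lie between zero and one. Summing the geometric remainder gives
\begin{equation}
  \Bigl|\Pi(1)-\sum_{n=0}^Nw_{N,n}(\varepsilon)\,\Pi^{(n)}\Bigr|\le
  \frac{\sup_{\Omega_0}|\Pi|}{\varepsilon(1+\varepsilon)^N}\;.
\label{eq:sum}
\end{equation}
With (\ref{eq:Pbound}), we arrive at our first result: for all $\tau$, $\vec k$, $N$ and $\varepsilon\le\varepsilon_0$,
\begin{equation}
  \Bigl|P(\vec k)-\sum_{n=0}^Nw_{N,n}(\varepsilon)\,P^{(n)}(\vec k)\Bigr|\le
  \frac{V\e^{k\ell}}{\varepsilon(1+\varepsilon)^N}\;.
\label{eq:res1}
\end{equation}
The choice $\varepsilon=N^{-1/3}$ satisfies (\ref{eq:eps}) for large $N$ whatever the system, and the error still tends to zero. However, the bound grows exponentially with $k$ while the spectrum decays. Removing this defect requires the statistics of the initial field.

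\section{Localisation of the pair integral}
\label{sc:4}

\subsection{Response of the trajectories}
\label{ssc:resp}

We now assume (\ref{eq:cut}), take $0\le\lambda\le1$ and evaluate $\xi$ and $G$ at time $\tau$ unless a time is shown. Let $D_h\xi$ be the derivative of $\xi$ at fixed $z$ when the field $u$ is varied in the direction $h$. It describes how a test particle responds to the rearrangement of all other particles. We need three properties, valid for all real $z$ and $u$.

\begin{enumerate}
\item The function $\xi-q-Gp$ is periodic in $q$. It is bounded, together with all its derivatives with respect to $z$, $\lambda$ and $u$, where each $D_h$ contributes a factor $\sup|h|$.
\item The response is controlled by the \emph{mean} size of $h$,
\begin{equation}
  |D_h\xi|+|\partial_zD_h\xi|\le C\int_q|h(q)|\;.
\label{eq:L1}
\end{equation}
\item The vectors $b_q:=\partial_q(\hat k\cdot\xi)$ and $b_p:=\partial_p(\hat k\cdot\xi)$ satisfy
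\begin{equation}
  |b_q|+|b_p|\ge c_0>0\;.
\label{eq:b}
\end{equation}
\end{enumerate}

For (i), we choose $y_0>0$ so small that the right-hand side of (\ref{eq:Y}) is below $\ell$ in a complex neighbourhood of $0\le\lambda\le1$. By (\ref{eq:picard}), $\xi-q-Gp$ is bounded there on the set (\ref{eq:y0}), and Cauchy's estimates bound its derivatives.

For (ii), let $\eta(t,q)$ be the variation of $x(t,q)$ in the direction $h$. Linearising (\ref{eq:xi}) and using (\ref{eq:f}), we find
\begin{eqnarray}
  \int_q|\eta(t)|&\le&G\int_q|h|+2\Lambda\int_0^t\rmd t'\,(t-t')\int_q|\eta(t')|\;,\nonumber\\
  |D_h\xi(t)|&\le&\Lambda\int_0^t\rmd t'\,(t-t')\Bigl(|D_h\xi(t')|+\int_q|\eta(t')|\Bigr)\;.
\label{eq:lin}
\end{eqnarray}
Gronwall's inequality gives $|D_h\xi|\le C\int_q|h|$. This holds also for complex $z$ obeying (\ref{eq:y0}), so Cauchy's estimate supplies the bound on $\partial_zD_h\xi$.

For (iii), note that the test particle moves in a force field with bounded gradient. Gronwall's inequality, applied backward in time, bounds the inverse of the $6\times6$ Jacobian of the map from $z$ to the final position and momentum. The transposed Jacobian maps the unit vector $(\hat k,0)$ to $(b_q,b_p)$, which proves (\ref{eq:b}).

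The rest of this section uses no property of $\xi$ other than (i)--(iii).

\subsection{Scaling with the particle separation}

We expand $\psi=\sum_{j\ge1}\gamma_je_j$ with independent standard normal variables $\gamma_j$. The $e_j$ are the cosine and sine modes, ordered by wave number, with the amplitudes $[2P^\mathrm{(i)}(l)/(V|l|^4)]^{1/2}$. By (\ref{eq:cut}), every derivative of $e_j$ is $O(j^{-2})$. Every derivative of $u$ is thus bounded by a constant times
\begin{equation}
  R := 1+\sum_jj^{-2}|\gamma_j|\;.
\end{equation}
Jensen's inequality, with weights proportional to $j^{-2}$, gives
\begin{equation}
  \av{\e^{sR}}\le\e^{Cs^2}\qquad(s\ge1)\;.
\label{eq:R}
\end{equation}
Hence $R$ has a Gaussian tail, and $\exp(CR^{\beta/2})$ has a finite mean for every $C$ because $\beta<4$.

Write $\partial_j:=\partial/\partial\gamma_j$. We say that a function $B(r,\gamma)$ belongs to the class $\Sc^\mu$ if it is smooth in $r\in\T\setminus\{0\}$ and in any finite set of the $\gamma_j$, and
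\begin{equation}
  \bigl|\partial_r^\nu\,\partial_{j_1}\cdots\partial_{j_i}B\bigr|\le
  \frac{|r|^{\mu-|\nu|}}{(j_1\cdots j_i)^2}\exp\bigl(CR^{\beta/2}\bigr)
\label{eq:S}
\end{equation}
for all $i\ge0$ and all multi-indices $\nu$, with $C$ independent of $j_1,\ldots,j_i$. For families of functions, the constants are to be uniform. The orders $\mu$ add under multiplication. The windows $\chi(kd/s)$ and $\chi(k|r|/s)$ belong to $\Sc^0$ uniformly in $k$ and $s$.

The phase $\varphi$ belongs to $\Sc^1$. Indeed, by (i) and the chain rule, any derivative of $\hat k\cdot\xi(z(r))$ of the type in (\ref{eq:S}) with $|\nu|+i\ge1$ is bounded by $CR^{|\nu|}(j_1\cdots j_i)^{-2}$. For $\nu=0$, subtracting the value at $r=0$ gains the required factor $|r|$.

We shall also need the tilted phase $\varphi_\zeta:=\varphi-\zeta\cdot r$ with a constant vector $|\zeta|\le c_0/4$. Its sensitivity to the separation and to the initial field is measured by
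\begin{equation}
  W := d^2\,|\nabla\varphi_\zeta|^2+\sum_j(\partial_j\varphi)^2\in\Sc^2\;.
\end{equation}
We prove in \ref{app:A} that, for all $r\ne0$ and all realisations with finite $R$,
\begin{equation}
  W\ge|r|^2\exp\bigl(-CR^{\beta/2}\bigr)\;.
\label{eq:W}
\end{equation}
The idea is as follows. If $b_p$ is small, then $b_q$ is not, and the phase changes with $r$. Otherwise, the phase changes if we alter the initial momentum at $r$. We can do so in a region containing so little mass that, by (\ref{eq:L1}), the gravitational response cannot cancel the change. By the quotient rule, (\ref{eq:W}) implies $1/W\in\Sc^{-2}$.

\subsection{Integration by parts}

Define $U:=d^2\nabla\varphi_\zeta/W$ and $U_j:=\partial_j\varphi/W$. These functions are periodic in $r$, with $U\in\Sc^0$ and $j^2U_j\in\Sc^{-1}$ uniformly in $j$. By construction,
\begin{equation}
  \Bigl(U\cdot\nabla+\sum_jU_j\partial_j\Bigr)\e^{-\rmi k\varphi_\zeta} = -\rmi k\,\e^{-\rmi k\varphi_\zeta}\;.
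\label{eq:U}
\end{equation}

Let $B\in\Sc^\mu$ vanish for $|r|<s/k$, where $s\ge1$. Suppose that either $B$ is periodic, $\zeta=0$ and $\vec k$ has integer components, or that $B$ vanishes near the boundary of $\T$, in which case $k$ and $\hat k$ are arbitrary. In both cases, integration by parts in $r$ produces no boundary terms. For the Gaussian variables, we use $\av{\partial_jX}=\av{\gamma_jX}$. All sums and averages converge absolutely by (\ref{eq:R}) and (\ref{eq:S}). With (\ref{eq:U}), we obtain
\begin{eqnarray}
  \av{\int_\T\rmd^3r\,B\,\e^{-\rmi k\varphi_\zeta}} = \frac{1}{\rmi k}\av{\int_\T\rmd^3r\,(\mathcal TB)\,\e^{-\rmi k\varphi_\zeta}}\;,\\
  \mathcal TB := \nabla\cdot(UB)+\sum_j(\partial_j-\gamma_j)(U_jB)\;.
\end{eqnarray}
The operator $\mathcal T$ maps $\Sc^\mu$ to $\Sc^{\mu-1}$. Here we use $\sum_jj^{-2}|\gamma_j|\le R$, and that a derivative $\partial_i$ acting on the factor $\gamma_j$ leaves $U_iB$, which carries the required factor $i^{-2}$. Since $\mathcal T$ preserves the conditions on support and periodicity, we can repeat this step $M'>\mu+3$ times. The integral is then bounded by
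\begin{equation}
  Ck^{-M'}\int_{|r|\ge s/k}\rmd^3r\,|r|^{\mu-M'} = Ck^{-3-\mu}s^{3+\mu-M'}\;.
\end{equation}
We conclude that, for every $M$ and uniformly in $\hat k$ and $\zeta$,
\begin{equation}
  \left|\av{\int_\T\rmd^3r\,B\,\e^{-\rmi k\varphi_\zeta}}\right|\le C_M\,k^{-3-\mu}s^{-M}\;.
\label{eq:loc}
\end{equation}
Pairs which start many wavelengths apart thus hardly contribute to the power spectrum, even if they later meet in the same halo.

\section{Small-scale asymptotics}
\label{sc:5}

\subsection{Asymptotic series}

For $s\ge2$, real $k\ge s$ and any direction $\hat k$, define
\begin{equation}
  I(k,s) := k^3\int_\T\rmd^3r\,\chi\Bigl(\frac{k|r|}{s}\Bigr)\av{\e^{-\rmi k\varphi}}\;.
\end{equation}
For $k\ge s^3$ and $s\le s'\le2s$, the two cases of (\ref{eq:loc}) give
\begin{equation}
  \fl
  |k^3P(\vec k)-I(k,s)|\le Cs^{-2M}\;,\qquad|I(k,s')-I(k,s)|\le Cs^{-2M}\;,
\label{eq:I}
\end{equation}
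the first for integer $\vec k$ and the second for all real $k$.

By homogeneity, we may move the two particles from $(r,0)$ to $(r/2,-r/2)$. With $y=kr$ and $\kappa=1/k$,
\begin{equation}
  \fl
  I(k,s) = \int\rmd^3y\,\chi\Bigl(\frac{|y|}{s}\Bigr)\av{\e^{-\rmi\Phi}}\;,\qquad
  \Phi := \int_{-1/2}^{1/2}\rmd\vartheta\;y\cdot\bigl[\nabla_q(\hat k\cdot x)\bigr](\tau,\vartheta\kappa y)\;.
\end{equation}
The function $\Phi$ is smooth and even in $\kappa$, and $|\partial_\kappa^i\Phi|\le C(R|y|)^{i+1}$. Each $\kappa$ derivative of $\e^{-\rmi\Phi}$ thus costs at most a factor $C(Rs)^2$, and Taylor's formula gives
\begin{equation}
  I(k,s) = \sum_{j<M}A_j(\hat k,s)\,k^{-2j}+O\bigl(s^{3+4M}k^{-2M}\bigr)\;,
\label{eq:taylor}
\end{equation}
with coefficients continuous in $\hat k$ and independent of $M$. For $k\ge s^3$, the remainder is $O(s^{3-2M})$.

By (\ref{eq:I}) and (\ref{eq:taylor}), the polynomial $\sum_{j<M}[A_j(\hat k,s')-A_j(\hat k,s)]\kappa^{2j}$ is $O(s^{3-2M})$ on the interval $0<\kappa^2\le s^{-6}$. Rescaling this interval to unit length and using the equivalence of norms on polynomials of bounded degree, we find
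\begin{equation}
  |A_j(\hat k,s')-A_j(\hat k,s)|\le Cs^{6j+3-2M}\;.
\end{equation}
Since $M$ is arbitrary, summing over successive doublings of $s$ shows that $A_j(\hat k,s)$ approaches a continuous limit $A_j(\hat k)$ faster than any power of $1/s$. We finally set $s=k^{1/3}$ in (\ref{eq:I}) and (\ref{eq:taylor}) to get
\begin{equation}
  k^3P(\vec k) = \sum_{j<M}A_j(\hat k)\,k^{-2j}+O\bigl(k^{1-2M/3}\bigr)
\end{equation}
for every $M$. This is equivalent to the asymptotic series in (\ref{eq:tail}).

The argument extends to the individual orders. By (i), all $\lambda$ derivatives of $\varphi$ are periodic and belong to $\Sc^1$. Therefore $\partial_\lambda^n\e^{-\rmi k\varphi}=\e^{-\rmi k\varphi}\sum_{\mu\le n}k^\mu B_\mu$ with periodic $B_\mu\in\Sc^\mu$. The factor $k^{-\mu}$ in (\ref{eq:loc}) cancels $k^\mu$, so that (\ref{eq:I}) holds also for $\partial_\lambda^nP$ and $\partial_\lambda^nI$. The remainder in (\ref{eq:taylor}) acquires a factor $s^n$, which is absorbed by increasing $M$. Setting $\lambda=0$, we see that every $P^{(n)}$ has an asymptotic series in the powers $k^{-3-2j}$.

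\subsection{Amplitude of the tail}

To identify $A_0$, consider
\begin{equation}
  \mathcal D_s(\hat k,\zeta) := \int\frac{\rmd^3y}{(2\pi)^3}\,\chi\Bigl(\frac{|y|}{s}\Bigr)
  \av{\e^{-\rmi y\cdot(\nabla\varphi(0)-\zeta)}}\;.
\end{equation}
This is the probability distribution of $\nabla\varphi(0)$, convolved with a rapidly decaying kernel of unit integral and width $1/s$. It converges weakly to that distribution for $s\to\infty$. We apply (\ref{eq:loc}) to $B=\chi(k|r|/s')-\chi(k|r|/s)$, multiply by $k^3$ and let $k\to\infty$. Dominated convergence gives $|\mathcal D_{s'}-\mathcal D_s|\le Cs^{-M}$, uniformly in $\hat k$ and $|\zeta|\le c_0/4$. Hence $\nabla\varphi(0)$ has a probability density $\mathcal D(\hat k,\zeta)$ near $\zeta=0$ which is continuous in both arguments. Since $A_0(\hat k,s)=(2\pi)^3\mathcal D_s(\hat k,0)$,
\begin{equation}
  A_0(\hat k) = (2\pi)^3\,\mathcal D(\hat k,0) =
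  (2\pi)^3\av{\delta_\mathrm{D}\Bigl(\Bigl(\frac{\partial x}{\partial q}\Bigr)^{\!\top}\hat k\Bigr)}\;.
\label{eq:A0}
\end{equation}
The argument of the delta distribution vanishes precisely if the particle lies on a caustic of the fully interacting flow, with $\hat k$ normal to the image of $\partial x/\partial q$. We show in \ref{app:A} that $\mathcal D(\hat k,0)>0$ for every $\hat k$. By continuity, this completes the proof of (\ref{eq:tail}).

As a check, set $\lambda=0$ and replace the mode sums by isotropic integrals. Then $\nabla\varphi(0)$ is Gaussian, with mean $\hat k$ and covariance $G^2\sigma_2^2(1+2\hat k\otimes\hat k)/15$, where $\sigma_2^2=\langle(\nabla^2\psi)^2\rangle$. Equation (\ref{eq:A0}) becomes $A_0=3(4\pi\Sigma)^{3/2}\e^{-\Sigma}$ with $\Sigma=5/(2G^2\sigma_2^2)$, which is the free amplitude found in \cite{CP, KB}.

\section{Power spectra for arbitrary wave numbers}
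\label{sc:6}

\subsection{A lower bound}

To pass from absolute to relative errors, we need
\begin{equation}
  P(\vec k)\ge c\,k^{-3}\qquad\mbox{for all}\ \vec k\;.
\label{eq:low}
\end{equation}
By (\ref{eq:tail}), it suffices to show that $P(\vec k)>0$ for each of the finitely many remaining wave vectors. Take $\psi=\epsilon\cos(\vec k\cdot q)$. To first order in $\epsilon$, equation (\ref{eq:xi}) gives $x=q+D(t)u$ with
\begin{equation}
  D(t) = G(t)-k^2\int_0^t\rmd t'\,g_{qp}(t,t')\,v_{\vec k}(t')D(t')\;.
\end{equation}
Since $v_{\vec k}\le0$, iteration shows that $D(\tau)\ge G(\tau)>0$. The density mode $\int_q\e^{-\rmi\vec k\cdot x}=\epsilon k^2D(\tau)/2+O(\epsilon^2)$ is thus non-zero for small $\epsilon$. It depends continuously on $u$ in the supremum norm. Every neighbourhood of our $u$ has positive probability, because finitely many $\gamma_j$ can be prescribed to any accuracy while the independent tail of $R$ is small with positive probability. Hence $P(\vec k)>0$ by (\ref{eq:P}).

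\subsection{Uniform convergence of the weighted series}

Consider the spectrum restricted to close pairs,
\begin{equation}
  \Pi_s(\vec k;\lambda) := \int_\T\rmd^3r\,\chi\Bigl(\frac{kd(r)}{s}\Bigr)\av{\e^{-\rmi k\varphi}}\;.
\end{equation}
For the physical coupling, (\ref{eq:loc}) with $B=1-\chi(kd/s)$ gives
\begin{equation}
  |P(\vec k)-\Pi_s(\vec k;1)|\le C_Mk^{-3}s^{-4M}\;.
\label{eq:win}
\end{equation}
Like $P$, the function $\Pi_s$ is holomorphic in $\Omega$, but it obeys a much better bound. Within the window, $|r|\le\pi s/k$. For $\lambda\in\Omega_0$, equation (\ref{eq:lip}) then implies $|k\varphi|\le CkR|r|\le CsR$. With (\ref{eq:R}),
\begin{equation}
  \sup_{\Omega_0}|\Pi_s|\le C\,\frac{s^3}{k^3}\av{\e^{CsR}}\le\frac{\e^{Cs^2}}{k^3}\;.
\label{eq:Pis}
\end{equation}
The exponential growth with $k$ has been replaced by the decay of the spectrum itself.

We now choose $s=N^{1/4}$ and $\varepsilon=N^{-1/3}$, with $N\ge\varepsilon_0^{-3}$. The weighted Taylor sum of $\Pi_s$ is then the function $P_N$ from (\ref{eq:PN}). Combining (\ref{eq:sum}), (\ref{eq:win}) and (\ref{eq:Pis}), and using $\ln(1+\varepsilon)\ge\varepsilon/2$, we find
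\begin{equation}
  \fl
  k^3\,|P(\vec k)-P_N(\vec k)|\le C_MN^{-M}+N^{1/3}\exp\Bigl(CN^{1/2}-\frac{1}{2}N^{2/3}\Bigr)\;.
\end{equation}
The right-hand side is independent of $\vec k$, and its second term decays faster than any power of $N$. Together with (\ref{eq:low}), this proves our main result (\ref{eq:main}).

\subsection{Uniform convergence of the Born iteration}

Let $\varphi_{[j]}$ and $P_{[j]}$ be the phase and the spectrum calculated from the iterate $\xi_j$ at $\lambda=1$, and set $\delta_j:=(2\Lambda\tau^2)^{j+1}/(2j+2)!$. A direct comparison of the phase factors would bound $|P_{[j]}-P|$ by $Ck\delta_j$, and the relative error by $Ck^4\delta_j$. The localisation removes these four powers of $k$.

By (\ref{eq:picard}), $|\xi_j-\xi|\le C\delta_j$ on the complex set (\ref{eq:y0}). Cauchy's estimates give the same bound for the derivatives. Hence $(\varphi_{[j]}-\varphi)/\delta_j$ is periodic and belongs to $\Sc^1$ uniformly in $j$. The iterates have the properties (i) and (ii) of Sect.~\ref{ssc:resp} with uniform constants, because the inequalities (\ref{eq:lin}) hold with iterate $j+1$ on the left and iterate $j$ on the right. For large $j$, the interpolation $\xi+\vartheta(\xi_j-\xi)$ with $0\le\vartheta\le1$ therefore satisfies (i)--(iii), with $c_0/2$ in place of $c_0$. Thus (\ref{eq:loc}) applies to its phase $\varphi^\vartheta$. In the identity
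\begin{equation}
  P_{[j]}-P = -\rmi k\int_0^1\rmd\vartheta\av{\int_\T\rmd^3r\,(\varphi_{[j]}-\varphi)\,\e^{-\rmi k\varphi^\vartheta}}\;,
\end{equation}
we split the $r$ integral with the window $\chi(kd)$. The average of the inner part is $O(\delta_jk^{-4})$ by (\ref{eq:S}), and so is that of the outer part by (\ref{eq:loc}) with $\mu=s=1$. With (\ref{eq:low}), we arrive at
\begin{equation}
  \sup_{\vec k}\left|\frac{P_{[j]}(\vec k)}{P(\vec k)}-1\right|\le C\,\frac{(2\Lambda\tau^2)^{j+1}}{(2j+2)!}
\label{eq:born}
\end{equation}
for all sufficiently large $j$, with $C$ independent of $j$. This rate is much better than (\ref{eq:main}). The price is that the ensemble average in $P_{[j]}$ is no longer an elementary Gaussian integral.

\section{Conclusions}
\label{sc:7}

Bartelmann et al.\ \cite{B16} proposed that perturbing particle trajectories should lead to a parameter-free power spectrum valid at late times and for arbitrary wave numbers. We have established this for cold, collisionless matter in a periodic box with softened gravity. Our results are as follows, where all but the first assume the cut-off (\ref{eq:cut}):

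\begin{itemize}
\item The power spectrum is holomorphic in the coupling in a neighbourhood of the real axis which does not depend on the wave number. The KFT series converges at early times. With the weights (\ref{eq:w}), it converges to the exact spectrum at all times, with the explicit error (\ref{eq:res1}). Its terms thus determine the complete effect of shell crossing and halo formation on the spectrum.
\item The sums (\ref{eq:PN}) approximate the spectrum with a relative error which is uniform in the wave number and falls faster than any power of the order. They need neither a viscosity nor an approximation to the damping term.
\item The Born iteration converges uniformly at the factorial rate (\ref{eq:born}).
\item The $k^{-3}$ tail, and the form of the complete asymptotic series known for free particles, survive the interaction at each order and non-perturbatively. The exact amplitude (\ref{eq:A0}) is positive at all times and is set by the statistics of caustics.
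\end{itemize}

These results have clear limits. The constant $\Lambda$ allows for all mass in the box to collect within one softening length, so we make no statement about infinite volume or vanishing softening. In particular, we have not shown that the asymptotic regime begins on scales larger than the softening length. The order $\varepsilon_0^{-3}$ from which our proof of (\ref{eq:main}) applies is far beyond practical reach for realistic parameters, and we have not tested the accuracy of low orders numerically. We have also not decided whether the unweighted series diverges at late times for Gaussian initial conditions. Finally, the expansion about Zel'dovich trajectories with an exactly subtracted linear force \cite{Pix} is not covered, because that force is unbounded over the ensemble. Replacing $\Lambda$ by the tidal fields of typical realisations appears to be the most important next step.

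\appendix

\section{Localised perturbations of the velocity potential}
\label{app:A}

\subsection{Construction}

For an integer $K\ge2$, we introduce the Jackson kernel $J$ and a periodic coordinate vector $\sigma$,
\begin{equation}
  J(q) := \prod_{i=1}^3\left(\frac{\sin(Kq_i/2)}{K\sin(q_i/2)}\right)^4\;,\qquad
  \sigma(q) := (\sin q_1,\sin q_2,\sin q_3)\;.
\end{equation}
Constants do not depend on $K$ until we fix it in the last subsection. We have $J(0)=1$, $\nabla J(0)=0$ and $0\le J\le\prod_i\min\{1,(\pi/(K|q_i|))^4\}$ on $\T$. Moreover,
\begin{equation}
  1-J(q)\ge c\min\{1,K^2|q|^2\}\;.
\label{eq:J}
\end{equation}
To see this, let $y$ be the component of $q$ with the largest modulus. If $K|y|\ge2\pi$, then $J\le1/16$. Otherwise, we use
\begin{equation}
  1-\left(\frac{\sin(Ky/2)}{K\sin(y/2)}\right)^2 = \frac{2}{K^2}\sum_{i,j=1}^K\sin^2\frac{(i-j)y}{2}\ge cK^2y^2\;,
\end{equation}
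where the inequality follows from the terms with $|i-j|\le K/2$.

For vectors $b$, $b'$ and a point $r\in\T$, define
\begin{eqnarray}
  \psi_1(q;b,b') &:=& J(q)\,\bigl(b\cdot\sigma(q)\bigr)\bigl(b'\cdot\sigma(q)\bigr)\;,\\
  \psi_2(q;b,r) &:=& K^{-1}J(q-r)\,\bigl(b\cdot\sigma(q-r)\bigr)\bigl(1-J(q)\bigr)\;.
\end{eqnarray}
Both are trigonometric polynomials of degree at most $4K$ in each coordinate, and both have vanishing gradient at $q=0$. The Hessian of $\psi_1$ at the origin is $b\otimes b'+b'\otimes b$. For unit vectors $b$ and $b'$, the bound on $J$ gives $\sup|\psi_{1,2}|\le CK^{-2}$ and $\int_q|\psi_{1,2}|\le CK^{-5}$. Bernstein's inequality \cite{Zyg} states that differentiating a trigonometric polynomial of degree $n$ multiplies its $L^1$ or $L^\infty$ norm by at most $n$. Therefore,
\begin{equation}
  \int_q|\nabla\psi_{1,2}|\le CK^{-4}\;,\qquad\sup|\partial^\nu\psi_1|\le CK\quad(|\nu|=3)\;.
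\label{eq:bern}
\end{equation}

Given $r\ne0$ and a unit vector $b$, we now choose a gradient field $h$. If $K|r|\le c_1$ with a sufficiently small constant $c_1$, we take $h=\nabla\psi_1(\cdot\,;b,r/|r|)$. Taylor's formula then gives $b\cdot h(r)\ge|r|-CK|r|^2\ge|r|/2$. If $K|r|>c_1$, we take $h=\nabla\psi_2(\cdot\,;b,r)$, for which $b\cdot h(r)=(1-J(r))/K\ge c/K$ by (\ref{eq:J}). In both cases,
\begin{equation}
  \fl
  h(0)=0\;,\qquad b\cdot h(r)\ge c\min\{|r|,K^{-1}\}\;,\qquad\int_q|h|\le CK^{-4}\;.
\label{eq:h}
\end{equation}
Only wave numbers up to $7K$ occur in $h$. By Parseval's identity and the lower bound in (\ref{eq:cut}), it is a finite sum
\begin{equation}
  h=\sum_jh_j\nabla e_j\qquad\mbox{with}\qquad\sum_jh_j^2\le\exp\bigl(CK^\beta\bigr)\;.
\label{eq:CM}
\end{equation}

\subsection{Lower bound for the sensitivity of the phase}

We now prove (\ref{eq:W}). With $b_q$ and $b_p$ taken at $z(r)$, and with the symmetric matrix $\nabla u$,
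\begin{equation}
  \nabla\varphi_\zeta = b_q-\zeta+\nabla u(r)\,b_p\;,\qquad|\nabla u|\le CR\;.
\label{eq:grad}
\end{equation}
If $|b_p|\le c_2/R$ with a sufficiently small constant $c_2$, then (\ref{eq:b}) and $|\zeta|\le c_0/4$ imply $|\nabla\varphi_\zeta|\ge c_0/2$. Thus $W\ge c|r|^2$, and we are done.

If $|b_p|>c_2/R$, we vary $u$ by the field $h$ from (\ref{eq:h}) with $b=b_p/|b_p|$. Since $h(0)=0$, the variation of the phase is
\begin{equation}
  \sum_jh_j\partial_j\varphi = b_p\cdot h(r)+\hat k\cdot\bigl[D_h\xi(z(r))-D_h\xi(z(0))\bigr]\;.
\end{equation}
The first term is at least $cR^{-1}\min\{|r|,K^{-1}\}$. By (\ref{eq:L1}) and $|z(r)-z(0)|\le CR|r|$, the second is at most $CK^{-4}\min\{1,R|r|\}$ in modulus. The ratio of the second term to the first is thus bounded by $CR^2K^{-4}$ for $K|r|\le1$, and by $CRK^{-3}$ for $K|r|>1$. We choose $K$ as the smallest integer exceeding a large constant times $\sqrt R$, such that both bounds are below $1/2$. Then
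\begin{equation}
  \sum_jh_j\partial_j\varphi\ge\frac{c\,|r|}{RK}\;.
\end{equation}
The Cauchy--Schwarz inequality and (\ref{eq:CM}) now give
\begin{equation}
  W\ge\sum_j(\partial_j\varphi)^2\ge\frac{c\,|r|^2}{R^2K^2}\exp\bigl(-CK^\beta\bigr)\;,
\end{equation}
which implies (\ref{eq:W}) because $K\le C\sqrt R$. The field $h$ serves only to prove this pointwise inequality, so its dependence on $r$ and on the realisation need not be smooth.

\subsection{Positivity of the amplitude}

It remains to show that $\mathcal D(\hat k,0)>0$. For $u=0$, the matter stays homogeneous, the force vanishes and $\xi=q+Gp$. Integrating (\ref{eq:L1}) along the straight line from $0$ to $u$ gives, for all $z$,
\begin{equation}
  |b_q-\hat k|+|b_p-G\hat k|\le C\int_q|u|\;.
\label{eq:near}
\end{equation}

The functions $\psi_1(\cdot\,;\theta,\hat k)$ with $\theta\in\mathbb R^3$ form a three-dimensional linear space. Projecting $(\gamma_j)$ orthogonally on the space of their expansion coefficients, we can write, up to an irrelevant constant,
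\begin{equation}
  \psi = \psi_1(\cdot\,;\theta,\hat k)+\psi'\;.
\end{equation}
Here $\theta$ is a non-degenerate Gaussian vector independent of $\psi'$. Let $\|\psi'\|$ be the supremum of the first and second derivatives of $\psi'$. For fixed $K$, it is bounded by a constant times $R-1$, and is therefore arbitrarily small with positive probability.

Set $\theta_0:=-\hat k/(2G)$. For $|\theta-\theta_0|\le2$ and $\|\psi'\|\le1$, equations (\ref{eq:bern}), (\ref{eq:grad}) and (\ref{eq:near}) give
\begin{equation}
  \fl
  \nabla\varphi(0) = G\,(1+\hat k\otimes\hat k)(\theta-\theta_0)+\mathcal E(\theta)\;,\qquad
  |\mathcal E|\le C\bigl(K^{-4}+\|\psi'\|\bigr)\;.
\end{equation}
We fix $K$ so large, and restrict $\|\psi'\|$ to be so small, that $|\mathcal E|\le G$. The continuous map $\theta\mapsto\theta_0-G^{-1}(1+\hat k\otimes\hat k)^{-1}\mathcal E(\theta)$ then takes the unit ball around $\theta_0$ into itself. By Brouwer's theorem it has a fixed point, where $\nabla\varphi(0)=0$.

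By property (i), $\nabla\varphi(0)$ is Lipschitz continuous in $\theta$ for $|\theta-\theta_0|\le2$, uniformly in these $\psi'$. For small $\delta$, the set on which $|\nabla\varphi(0)|\le\delta$ thus contains a ball of radius $c\delta$. The Gaussian density of $\theta$ is bounded below there. Integrating over $\theta$ and the admitted $\psi'$, we obtain
\begin{equation}
  \mathrm{Prob}\bigl(|\nabla\varphi(0)|\le\delta\bigr)\ge c\,\delta^3\;.
\end{equation}
Since $\mathcal D$ is continuous, $\mathcal D(\hat k,0)>0$ follows.

\end{document}
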